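# Watermelon configurations with wall interaction: universality of the adsorption transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n$ non-crossing walkers above a wall, with symmetric bounded steps and arbitrary finite-range interactions with the wall and with each other. We assume that the mutual attraction is below the zipping threshold, and we exclude the degenerate points at which several walkers are adsorbed at once. We prove that the partition function of watermelons of length $t$ is asymptotically $C\lambda^t t^{-\alpha}$. If $m$ walkers are desorbed, then $\alpha=m(2m-1)/2$ at an adsorption transition, and $\alpha=m(2m+1)/2$ otherwise. We also determine the scaling limit of the walkers, the limit law of the number of contacts at a transition, and the crossover scaling function. All of them are independent of the model. Applications are given to vicious walkers with general steps and to any number of friendly or osculating walkers.

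## 1. Introduction

Fisher [15] proposed non-intersecting walks as a model for the interfaces that appear in wetting and melting. Owczarek, Essam and Brak [19] placed $n$ such walks, with steps $\pm1$, above a wall, and gave each contact with the wall a weight $\kappa$. Krattenthaler [18] proved that the partition function of the resulting watermelons of length $t$ is asymptotically a constant multiple of

$$
2^{nt}t^{-\frac{n(2n+1)}2},\qquad 2^{nt}t^{-\frac{n(2n-1)}2},\qquad \Big(\frac{2^{n-1}\kappa}{\sqrt{\kappa-1}}\Big)^{t}t^{-\frac{(n-1)(2n-1)}2} \tag{1.1}
$$

for $\kappa<2$, $\kappa=2$ and $\kappa>2$, respectively. He also showed that the mean number of contacts at $\kappa=2$ has order $\sqrt t$.

These exponents matter physically because they are expected not to depend on the details of the model. Their derivation, however, rests on the Lindström–Gessel–Viennot determinant. This tool is in general lost when longer steps are allowed, or when the walkers attract each other.

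Beyond the determinantal case, three kinds of results are available.

* For a single walker with general steps, renewal theory gives the asymptotics, the scaling limits and the critical window [5, 11, 23].
* With mutual attraction, the kernel method has solved models of two walkers near a wall [21, 24] and of three walkers without a wall [2, 25]; see also [13, 20]. For any number of osculating walkers without a wall there is a constant term formula [3].
* For any number of walkers with general steps and no attraction at all, one has the theory of random walks in Weyl chambers and cones [8, 9, 12, 17], extended to certain Markov chains in [10]. It concerns killing at the boundary, and does not reach the adsorption transition.

The aim of this paper is to prove universality for any number of walkers and general local interactions. Suppose that the walkers do not bind to each other far from the wall. Then some number $k$ of them form an adsorbed layer, and the other $m=n-k$ are desorbed. Apart from degenerate points, described in Section 2, we show the following.

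1. The critical exponent is $m(2m-1)/2$ if walker $k+1$ is exactly at its adsorption threshold, and $m(2m+1)/2$ otherwise (Theorem 1).
2. The desorbed walkers converge to non-colliding reflected Brownian bridges in the first case, and to non-colliding Brownian excursions in the second (Theorem 9).
3. At a threshold, the rescaled number of contacts converges to a chi variable with $2m$ degrees of freedom. This determines a universal crossover function (Theorem 10).

To our knowledge, these statements are new for general steps as soon as $n\ge2$, and for mutually attracting walkers near a wall as soon as $n\geq3$. We do not treat zipped phases, or asymmetric or unbounded steps.

The proof compares the transfer operator, in operator norm and with a power-law error, with a determinantal one. The comparison is then iterated over a geometric sequence of time scales. Several tools are borrowed. Localisation by partitions of unity comes from $N$-body spectral theory [6], and the exponential weights are due to Davies [7]. The iteration follows the renormalisation method of Bricmont, Kupiainen and Lin [4]. Section 6 is inspired by the analysis of virtual levels by Barth, Bitter and Vugalter [1].

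Section 2 defines the model and states the main theorem. Section 3 treats a single walker above the adsorbed layer, and Section 4 compares the full system with a determinantal one. Sections 5 and 6 complete the proof of the main theorem. Sections 7 and 8 concern the scaling limit and the number of contacts. Section 9 contains the applications.

## 2. Walkers with local interactions

The *gaps* of $x\in\mathbb Z^j$ are $d_1=x_1$ and $d_i=x_i-x_{i-1}$ for $i\ge2$. A *system of $n$ walkers* consists of an integer $R$ and of kernels $T_j$ (with wall) and $B_j$ (without wall) on $\mathbb Z^j\times\mathbb Z^j$, $1\le j\le n$, with the following properties.

**(A1)** The kernels are symmetric and non-negative, and vanish if $|x-x'|_\infty>R$. Call $x$ *admissible* for a kernel if the diagonal entry at $x$ is positive. Admissible configurations are weakly increasing, and a kernel vanishes unless both arguments are admissible. The admissible set $X_j$ of $T_j$ lies in $\mathbb Z_{\ge0}^j$, the kernel $T_j$ is irreducible on it, and deleting the last coordinate maps $X_j$ into $X_{j-1}$. The kernel $B_j$ is invariant under simultaneous translation of all walkers. Finally, $B_1(x,x')=p(x'-x)$ for a probability distribution $p$ whose support generates $\mathbb Z$.

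**(A2)** If $0\le i<j$ and $d_{i+1}(x)>R$, then $T_j(x,\cdot)=(T_i\otimes B_{j-i})(x,\cdot)$. If moreover $i\ge1$, then $B_j(x,\cdot)=(B_i\otimes B_{j-i})(x,\cdot)$.

Here $X_0$ is a point and $T_0=1$. We write $P=B_1$, and $\sigma^2$ for the variance of $p$. Enlarging $R$, we assume that every $X_j$ contains a configuration with all gaps at most $R$.

The basic example is

$$
T_j(x,x')=\sqrt{w(x)w(x')}\,\prod_{i=1}^jp(x_i'-x_i),\qquad 0\le x_1<\dots<x_j,\quad 0\le x_1'<\dots<x_j', \tag{2.1}
$$

where $w$ is the Boltzmann weight of any finite-range potential. Models with steps $\pm1$ are included by taking two steps at a time. The partition function is
$$Z_t(x\to x')=T_n^t(x,x').$$

Kernels act on real $\ell^2$-spaces over their admissible sets, and functions are extended by zero. The letters $c,C$ denote positive constants, and $\lesssim$ is an inequality up to such a constant.

Put $\lambda_j=\|T_j\|$. Placing an additional walker far away, in a slowly varying state, shows that $1=\lambda_0\le\lambda_1\le\dots\le\lambda_n$ and $\|B_j\|\geq1$. Set

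$$
\lambda=\lambda_n,\qquad k=\min\{j:\lambda_j=\lambda\},\qquad m=n-k .
$$

Let $\Lambda_i=\{d_i\le R\}$. We call gap $i$ *stable* for a kernel $K$ if

$$
\|1_{\Lambda_i}f\|^2\lesssim\langle f,(\|K\|-K)f\rangle\quad\text{for all }f .
$$

This says that a small extra attraction across that gap does not change the free energy. Our standing assumption is that the walkers are strictly below the zipping threshold:

**(B)** For every $j\le n$ we have $\|B_j\|=1$, and the gaps $2,\dots,j$ are stable for $B_j$.

This holds whenever the mutual interaction is purely repulsive, and also under moderate attraction (Section 9). It places no restriction on the interaction with the wall.

The system is *critical* if $m\ge1$ and gap $k+1$ is not stable for $T_{k+1}$. It is *degenerate* if $\lambda$ is an eigenvalue of $T_j$ for some $j$ with $k+2\le j\le n$.

**Theorem 1.** *Let a non-degenerate system satisfy* (A1), (A2) *and* (B). *There is a positive function $h$ on $X_n$ such that, for all $x,x'\in X_n$, as $t\to\infty$,*

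$$
Z_t(x\to x')\sim h(x)h(x')\,\lambda^t\,t^{-\alpha},\qquad 
\alpha=\begin{cases}m(2m-1)/2&\text{if the system is critical,}\\ m(2m+1)/2&\text{otherwise.}\end{cases}
$$

*Remark.* Degeneracy means that two or more further walkers are about to be adsorbed together, as at the first-order transition in [21]. It has to be excluded. Indeed, if $\lambda$ is an eigenvalue of $T_n$, then $\lambda^{-t}Z_t$ has a positive limit, whatever the value of $m$.

The proof occupies Sections 3–6. We begin with some elementary facts. By (A2), each kernel takes only finitely many values.

**Lemma 2.** *Let $T$ be one of the operators $T_j/\lambda$, $B_j$, or a tensor product of these. Put $Q(f)=\langle f,(1-T)f\rangle$.*

(a) *The spectrum of $T$ lies in $[-1+c,1]$. We have $Q(|f|)\le Q(f)$ and $Q(T^uf)\lesssim\|f\|^2/(1+u)$. For a tensor product, $Q$ dominates a constant multiple of the form of each factor.*

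(b) *If $|\varphi(x)-\varphi(x')|\le\beta=O(1)$ whenever $T(x,x')>0$, then $\|e^{\varphi}Te^{-\varphi}\|\le1+C\beta^2$.*

(c) *If every point of $\Gamma'$ is within a bounded number of $T$-steps of $\Gamma$, then $\|1_{\Gamma'}f\|^2\lesssim Q(f)+\|1_\Gamma f\|^2$.*

(d) *If $\sum_l\chi_l^2=1$ on the support of $f$, then*
$$
\sum_lQ(\chi_lf)-Q(f)=\frac12\sum_{x,x'}T(x,x')f(x)f(x')\sum_l\big(\chi_l(x)-\chi_l(x')\big)^2 .
$$

*Proof.* (a) For small $c$ the kernel $T-c$ is non-negative. Its norm is therefore the top of its spectrum, which is at most $1-c$. This locates the spectrum of $T$. The other claims follow from $T(x,x')\geq0$ and the spectral theorem.

(b) We have $e^\varphi Te^{-\varphi}=T+D+O(\beta^2)$, with $D$ antisymmetric and $\|D\|\lesssim\beta$. Since $\langle f,Df\rangle=0$, for any fixed $\varepsilon>0$ we get
$$
\|(T+D)f\|^2=\|Tf\|^2+2\langle(T-1)f,Df\rangle+\|Df\|^2\le\|Tf\|^2+\varepsilon\|(1-T)f\|^2+C\beta^2\|f\|^2 .
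$$
By (a), if $\varepsilon$ is small, the first two terms add up to at most $\|f\|^2$.

(c) It suffices to treat one step and $f\ge0$. Then $\|1_{\Gamma'}f\|\lesssim\|1_\Gamma Tf\|\le\|1_\Gamma f\|+\|(1-T)f\|$, and $\|(1-T)f\|^2\le2Q(f)$.

(d) Expand the squares. ∎

## 3. The adsorbed layer and a single walker above it

Fix a Lipschitz function $\vartheta:\mathbb R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. To *normalise* a family of functions means to divide them by the square root of the sum of their squares.

**Lemma 3.** *Let $1\le k\le j\le n$. For large $L$, the restriction of $T_j/\lambda$ to $\{x_k\ge L\}$ has norm less than $1$. The number $\lambda$ is a simple isolated eigenvalue of $T_k$. Its positive unit eigenvector satisfies $\psi(a)\lesssim e^{-ca_k}$.*

*Proof.* If $x_k\geq L$, one of the first $k$ gaps is at least $L/k$. Normalise the functions $\vartheta(2kd_l/L)$, $1\le l\le k$. On the support of the $l$-th, $T_j$ agrees with $T_{l-1}\otimes B_{j-l+1}$, which has norm at most $\lambda_{k-1}<\lambda$. The error in Lemma 2(d) is $O(L^{-2})\|f\|^2$. This proves the first claim.

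For $j=k$, the complement of $U=\{a_k\ge L\}$ is finite. Hence $\lambda$ is an isolated eigenvalue, and it is simple by irreducibility. With $A=T_k/\lambda$ we have

$$
1_U\psi=\sum_{l\ge0}(1_UA1_U)^l\,1_UA1_{U^c}\psi . \tag{3.1}
$$

The $l$-th term is exponentially small in $l$, and is supported within distance $(l+1)R$ of $U^c$. ∎

If $k=0$ we put $A=1$, $\psi=1$ and $a_k=0$. Lemmas 2(a) and 3 prove Theorem 1 when $m=0$, so from now on $m\ge1$.

Let $S=T_{k+1}/\lambda$, and let $Q$ be its form. Write the points of $X_{k+1}\subset X_k\times\mathbb Z$ as $(a,y)$. For a function $f$ on $X_{k+1}$ put

$$
g(y)=\sum_a\psi(a)f(a,y),\qquad f^\perp=f-\psi\otimes g,\qquad E(f)=\|f^\perp\|^2+\|\nabla g\|^2 .
$$

Here $\nabla$ is the difference operator on $\mathbb Z$, and $f^\perp$ is defined on all of $X_k\times\mathbb Z$. Since $A$ has norm less than $1$ on $\psi^\perp$, the form $E(f)$ is comparable to $\langle f,(1-A\otimes P)f\rangle$.

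As $g$ vanishes for $y<0$, we have $g(y)^2\le(y+1)E(f)$. Put $\Omega=\{y\le2a_k+3R\}$, which contains $\Lambda_{k+1}$. The decay of $\psi$ gives, for any fixed $c>0$ and all $L\geq 1$,

$$
\|1_\Omega f\|^2+\|e^{-cy}f\|^2\lesssim E(f),\qquad\|1_{y<L}f\|^2\lesssim L^2E(f). \tag{3.2}
$$

By (A2) and symmetry, $S-A\otimes P$ vanishes unless both arguments satisfy $y-a_k\le R$. Therefore

$$
Q(f)\lesssim E(f)\lesssim Q(f)+\|1_{\Lambda_{k+1}}f\|^2 . \tag{3.3}
$$

**Lemma 4.** *If the system is not critical, then $E(f)\lesssim Q(f)$. If it is critical, there is a positive solution of $S\eta=\eta$ on $X_{k+1}$ with $|\eta(a,y)-\psi(a)|\lesssim e^{-cy}$. In that case every $f\in\ell^2(X_{k+1})$ can be written as*

$$
f=\beta\eta+f',\qquad E(f')\lesssim Q(f),\qquad\beta^2\lesssim\|f\|\,Q(f)^{1/2}. \tag{3.4}
$$

*In both cases, $E(f)\lesssim\|f\|\,Q(f)^{1/2}$.*

*Proof.* The non-critical case is immediate from (3.3). Let the system be critical.

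*Step 1: coercivity up to finite rank.* Let $\chi_1=\sin\big(\frac\pi2\vartheta((a_k-y/2)/L)\big)$ and $\chi_2=(1-\chi_1^2)^{1/2}$. The function $\chi_1$ is supported in $U=\{a_k-y/2\ge L\}$, and the $R$-neighbourhood of $U$ lies in $\Omega$. By Lemma 3, Lemma 2(d) and (3.2),
$$
\|\chi_1f\|^2\lesssim Q(\chi_1f)\le Q(f)+CL^{-2}E(f).
$$
On $\Lambda_{k+1}$ we have $\chi_1=1$ outside a finite set $K$. Taking $L$ large in (3.3), we obtain

$$
E(f)\lesssim Q(f)+\|1_Kf\|^2 . \tag{3.5}
$$

*Step 2: the null space.* Let $\mathcal E$ be the closure of the finitely supported functions in the Hilbert space $\{f:E(f)<\infty\}$. Point evaluations are continuous on $\mathcal E$. By (3.3) and (3.5), the non-negative form $Q$ is represented on $\mathcal E$ by an invertible operator plus one of finite rank. Thus $Q(f)$ is comparable to the squared $E$-distance from $f$ to the null space $\mathcal N$ of $Q$. Criticality and (3.2) force $\mathcal N\ne0$.

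Elements of $\mathcal N$ solve $S\eta=\eta$. Let finitely supported $f_i$ converge to $\eta\in\mathcal N$. By (3.5) the functions $|f_i|$ are bounded in $\mathcal E$, and $Q(|f_i|)\to0$. Hence their weak limit $|\eta|$ lies in $\mathcal N$. By irreducibility, a non-zero element of $\mathcal N$ vanishes nowhere. So $\mathcal N$ is spanned by one positive function $\eta$.

*Step 3: behaviour at infinity.* By (3.2), $\eta$ is square-summable on $\Omega$. The expansion (3.1) therefore applies to $S$, $\eta$ and the present $U$. A point of $\Lambda_{k+1}$ with large $y$ has distance at least $cy$ from $U^c$, so $\eta\lesssim e^{-cy}$ on $\Lambda_{k+1}$. Consequently
$$
F=(1-A\otimes P)\eta=(S-A\otimes P)\eta
$$
satisfies $\|F(\cdot,y)\|\lesssim e^{-c|y|}$.

Write $\eta=\psi\otimes g+\eta^\perp$. The series $\eta^\perp=\sum_l(A\otimes P)^lF^\perp$ shows that $\eta^\perp$ decays exponentially in $y$. Next, $1-P=\nabla^*G\nabla$, where the symbol of the convolution operator $G$ is a strictly positive trigonometric polynomial. The sequence $G\nabla g$ lies in $\ell^2$ and has exponentially small increments, so it decays exponentially. The same is then true of $\nabla g$. Thus $g(y)$ converges exponentially fast to a limit $g_\infty\ge0$.

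Suppose that $g_\infty=0$, so that $\|\eta(\cdot,y)\|\lesssim e^{-2\gamma y}$ for some $\gamma>0$. Put $\mu=\sum_zp(z)e^{\gamma z}>1$. For large $M$, the restriction of $A$ to $\{a_k\le M\}$ has a non-negative eigenvector $\psi'$ with eigenvalue $\mu'>1/\mu$. The function $v(y)=\sum_a\psi'(a)\eta(a,y)$ satisfies $v>0$ and $v\ge\mu'Pv$ for $y>M+R$. By Jensen's inequality, $u(y)=(e^{\gamma y}-e^{\gamma(M+R)})_+$ satisfies $Pu\ge\mu u$. Hence
$$
\langle u,v\rangle\ge\mu\mu'\langle u,v\rangle,
$$
which is impossible since $0<\langle u,v\rangle<\infty$. We may therefore rescale $\eta$ so that $g_\infty=1$.

*Step 4.* Step 2 gives $f=\beta\eta+f'$ with $E(f')\lesssim Q(f)$. For $L\ge L_0$ we have $\|1_{y<L}\eta\|^2\gtrsim L$. Hence (3.2) gives $\beta^2L\lesssim\|f\|^2+L^2Q(f)$. Take $L=L_0+\|f\|Q(f)^{-1/2}$ and use $Q(f)\le2\|f\|^2$. This proves (3.4), and the last assertion follows. ∎

## 4. Comparison with a determinantal system

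In this section and the next, non-degeneracy is replaced by the assumption

**(S)** The gaps $k+2,\dots,n$ are stable for $T_n$.

Now $Q$ denotes the form of $T=T_n/\lambda$. Configurations are written $(a,y)$ with $a\in X_k$ and $y\in\mathbb Z^m$. Put $\Lambda=\bigcup_{i\ge k+2}\Lambda_i$. Let $\nu=0$ if the system is critical, and $\nu=1$ otherwise.

Outside $\Lambda$, the rows of $T$ agree with those of $T'=S\otimes P^{\otimes(m-1)}$. By symmetry,

$$
\langle f,(1-T')f\rangle\le Q(f)+C\|1_\Lambda f\|^2 . \tag{4.1}
$$

Define $f^\perp$ and $E(f)$ as before for fixed $y_2,\dots,y_m$, and sum $E$ over these variables. From (S), (4.1), Lemma 2(a), Lemma 4 and the Cauchy–Schwarz inequality we get

$$
\|1_\Lambda f\|^2\lesssim Q(f),\qquad E(f)\lesssim\|f\|Q(f)^{1/2},\qquad E(f)\lesssim Q(f)\ \text{ if }\nu=1. \tag{4.2}
$$

Let $\mathcal F$ consist of the $g\in\ell^2(\mathbb Z^m)$ which are antisymmetric in $y_1,\dots,y_m$ and are multiplied by $(-1)^\nu$ under $y_1\mapsto-1-y_1$. By restriction we identify $\mathcal F$ with $\ell^2(Y)$, where $Y=\{0\le y_1<\dots<y_m\}$. The operator $P_m=P^{\otimes m}$ preserves $\mathcal F$. On $Y$ its kernel is
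$$\det\big(p(y_i-y'_j)+(-1)^\nu p(y_i+y'_j+1)\big).$$
Define a contraction $J:\mathcal F\to\ell^2(X_n)$ by $(Jg)(a,y)=\psi(a)g(y)$.

**Proposition 5.** *Under* (S), *for $t\ge1$,*
$$
\|T^t-JP_m^tJ^*\|\lesssim t^{-1/5},\qquad\|(1-J^*J)P_m^t\|\lesssim t^{-1/4}.
$$

*Proof.* Let $\mathcal D$ be the set of $y$ with $|y_{i+1}-y_i|\le3R$ for some $i$. Applying the inequality $\sup u^2\le2\|u\|\|\nabla u\|$ along coordinate lines gives

$$
\|1_{\mathcal D}g\|^2+\|e^{-c|y_1|}g\|^2\lesssim\|g\|\|\nabla g\| . \tag{4.3}
$$

We may apply the same inequality to $\nabla g$. Since $g\in\mathcal F$ vanishes on the diagonals, this gives the first of the bounds

$$
\|1_{\mathcal D}g\|^2\lesssim\|\nabla g\|\|\nabla^2g\|,\qquad\|e^{-c|y_1|}g\|^2\lesssim\|\nabla g\|\|\nabla^2g\|. \tag{4.4}
$$

The second holds whenever $g$ is odd under $y_1\mapsto-1-y_1$. By Fourier transformation, $\|\nabla^iP_m^t\|\lesssim(1+t)^{-i/2}$ for $i=1,2$.

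*Step 1: $J$ is nearly unitary.* The operator $1-J^*J$ is multiplication by $\sum_{a:(a,y)\notin X_n}\psi(a)^2$. By (A2) and Lemma 3, this is at most $1_{\mathcal D}+Ce^{-cy_1}$. So (4.3) proves the second claim.

Next, put $g(y)=\sum_a\psi(a)f(a,y)$. Then $f-JJ^*f$ is the restriction to $X_n$ of $f^\perp+\psi\otimes(g1_{Y^c})$. Its squared norm is at most $C(E(f)+\|1_\Lambda f\|^2)$. By (4.2), Lemma 2(a) and taking adjoints,

$$
\|T^t(1-JJ^*)\|\lesssim t^{-1/4}. \tag{4.5}
$$

*Step 2: a corrected embedding.* If $\nu=0$, take $\eta$ from Lemma 4. If $\nu=1$, put $\eta(a,y_1)=\psi(a)$. In both cases $\sum_a\eta(a,y_1)^2$ is bounded. Define $(\tilde Jg)(a,y)=\eta(a,y_1)g(y)$.

The difference $\tilde J-J$ carries a factor $O(e^{-cy_1})$, and for given $y_1$ there are only polynomially many $a$. Thus (3.2), (4.2) and (4.3) give

$$
\|T^t(\tilde J-J)\|+\|(\tilde J-J)P_m^t\|\lesssim t^{-1/4}. \tag{4.6}
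$$

We claim that, for $f\in\ell^2(X_n)$ and $g\in\mathcal F$,

$$
|\langle f,(T\tilde J-\tilde JP_m)g\rangle|\lesssim Q(f)^{1/2}\|\nabla g\|^{1/2}\|\nabla^2g\|^{1/2}+\|f\|^{1/2}Q(f)^{1/4}\|\nabla^2g\| . \tag{4.7}
$$

On $X_n$, the function $T\tilde Jg-T'(\eta g)$ is supported in $\Lambda$ and has norm at most $C\|1_{\mathcal D}g\|$. By (4.2) and (4.4), its contribution is bounded by the first term of (4.7).

It remains to treat $T'(\eta g)-\eta P_mg$. For fixed $y_2,\dots,y_m$ this equals $S(\eta u)-\eta Pu$. Here $u(y_1)$ is obtained from $g$ by applying $P$ in the other variables. It has the same parity in $y_1$ as $g$.

If $\nu=1$, this expression vanishes outside $\Lambda_{k+1}$. By the decay of $\psi$, its norm is at most $C\|e^{-c|y_1|}u\|$. Now (3.2), (4.2) and (4.4) again give the first term of (4.7).

If $\nu=0$, we use $S\eta=\eta$ to write the expression as $\sum_{z}\gamma(a,y_1,z)\,(u(z)-u(y_1))$, where
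$$
\gamma(a,y_1,z)=\sum_{a'}S\big((a,y_1),(a',z)\big)\eta(a',z)-\eta(a,y_1)\,p(z-y_1).
$$
We have $|\gamma|\lesssim e^{-cy_1}$. On $\Lambda_{k+1}$ both terms are this small. Elsewhere $S$ acts as $A\otimes P$, and the contributions of $\psi$ cancel. As $u$ is even, $u(0)=u(-1)$. Hence $|u(z)-u(y_1)|\lesssim(1+y_1)^{1/2}\|\nabla^2u\|$ for $|z-y_1|\le R$. By (3.2), the total contribution is at most $CE(f)^{1/2}\|\nabla^2g\|$. With (4.2), this proves (4.7).

*Step 3.* We have $T^t\tilde J-\tilde JP_m^t=\sum_{i<t}T^{t-1-i}(T\tilde J-\tilde JP_m)P_m^i$. By (4.7) and Lemma 2(a), its norm is at most
$$
C\sum_{i<t}\Big((t-i)^{-1/2}(1+i)^{-3/4}+(t-i)^{-1/4}(1+i)^{-1}\Big)\lesssim t^{-1/5}.
$$
Together with (4.5) and (4.6), this gives the first claim. ∎

## 5. Asymptotic formulas for the partition function

The partition function is much smaller than the error in Proposition 5. We overcome this by applying the proposition on successive time scales.

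For $s\ge1$ put $\|f\|_s=\|e^{x_n/\sqrt s}f\|$ on $X_n$ and $\|g\|_s=\|e^{y_m/\sqrt s}g\|$ on $Y$. These norms decrease with $s$, and $J$ and $J^*$ contract them. Moreover,

$$
\|f\|_{4s}^2\le\|f\|\,\|f\|_s,\qquad\|T^uf\|_s\le e^{Cu/s}\|f\|_s , \tag{5.1}
$$

by the Cauchy–Schwarz inequality and Lemma 2(b). The same holds for $P_m$ on $\mathcal F$; use the weight $\max_i|y_i+\frac12|/\sqrt s$. Let
$$
\Delta(\xi)=\prod_{i}\xi_i^\nu\prod_{i<j}(\xi_j^2-\xi_i^2).
$$
Its degree is $q=m(m-1)+\nu m$, so that $\alpha=q+m/2$.

**Lemma 6.** *There are a linear functional $\ell$ with $\ell\circ P_m=\ell$, and a finitely supported $g_0\in\mathcal F$ with $\ell(g_0)=1$, such that the following holds with $\Phi_u=P_m^ug_0$. If $\|g\|_s<\infty$, then*

$$
|\ell(g)|\lesssim s^{\alpha/2}\|g\|_s,\qquad\|P_m^ug\|_{s+u}\lesssim\Big(\frac s{s+u}\Big)^{\alpha/2}\|g\|_s, \tag{5.2}
$$

*and $\|P_m^ug-\ell(g)\Phi_u\|=o(u^{-\alpha/2})$ as $u\to\infty$. Furthermore, $\langle\Phi_u,\Phi_{u'}\rangle\sim c\,(u+u')^{-\alpha}$.*

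*Proof.* The transform $\hat g(\theta)=\sum_yg(y)\exp\big(\mathrm i\sum_j\theta_j(y_j+\frac12)\big)$ is antisymmetric, and has parity $(-1)^\nu$ in each variable. Every homogeneous term of its Taylor series is therefore divisible by $\Delta$. Define $\ell(g)$ by writing the term of degree $q$ as $\mathrm i^q\ell(g)\Delta(\theta)$. For $\hat g_0$ take a suitable multiple of
$$\prod_{i<j}(\cos\theta_i-\cos\theta_j)\prod_i\sin^\nu(\theta_i/2)\cos^{1-\nu}(\theta_i/2).$$

On the strip $\sum_j|\operatorname{Im}\theta_j|\le1/(2\sqrt s)$, the Cauchy–Schwarz inequality bounds the derivatives of $\hat g$ of order $q$ by $Cs^{q/2+m/4}\|g\|_s$. This gives the bound on $\ell$. It also gives $|\hat g(\theta)|\lesssim s^{\alpha/2}|\theta|^q\|g\|_s$ on the strip.

The symbol of $P_m^u$ is $O(e^{-cu|\operatorname{Re}\theta|^2})$ for $\operatorname{Re}\theta\in[-\pi,\pi]^m$ and $|\operatorname{Im}\theta|\le u^{-1/2}$. For $u\ge3s$, apply Plancherel's formula on the $2m$ tori obtained by shifting one variable by $\pm\mathrm i/\sqrt{s+u}$. This proves the second bound in (5.2). For $u<3s$ it follows from (5.1).

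The remaining claims follow by dominated convergence after the substitution $\theta\to\theta/\sqrt u$. Indeed, $u^{q/2}$ times the transform of $P_m^ug$ then converges to $\mathrm i^q\ell(g)\Delta(\theta)e^{-\sigma^2|\theta|^2/2}$. ∎

**Proposition 7.** *Under* (S), *the conclusion of Theorem 1 holds. Moreover, for integers $s\geq1$ and $u\geq0$,*

$$
\|T^uf\|_{s+u}\lesssim\Big(\frac s{s+u}\Big)^{\alpha/2}\|f\|_s, \tag{5.3}
$$

*and there is a linear functional $\mathcal L$ such that, if $\|f\|_s<\infty$,*

$$
\|T^uf-\mathcal L(f)J\Phi_u\|=o(u^{-\alpha/2})\qquad(u\to\infty). \tag{5.4}
$$

*Proof.* Put $s_j=4^js$, $f_j=T^{s_j-s}f$ and $g_j=J^*f_j$. Define errors by $e_0=g_0$, where $g_0$ now stands for $J^*f$, and
$$
f_{j+1}=JP_m^{3s_j}g_j+r_{j+1},\qquad g_{j+1}=P_m^{3s_j}g_j+e_{j+1}.
$$
By Proposition 5, the unweighted norms of $r_{j+1}$ and $e_{j+1}$ are $O(s_j^{-1/5}\|f_j\|)$. By (5.1), their $\|\cdot\|_{s_j}$-norms are $O(\|f_j\|_{s_j})$. The first inequality in (5.1) then gives

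$$
\|r_{j+1}\|_{s_{j+1}}+\|e_{j+1}\|_{s_{j+1}}\lesssim s_j^{-1/10}\|f_j\|_{s_j}. \tag{5.5}
$$

We have $g_j=\sum_{i\le j}P_m^{s_j-s_i}e_i$. By (5.2) and (5.5), the numbers $z_j=s_j^{\alpha/2}\|f_j\|_{s_j}$ satisfy
$$
z_{j+1}\le Cz_0+C\sum_{i\le j}s_i^{-1/10}z_i .
$$
Since $\sum_i s_i^{-1/10}\lesssim1$, Gronwall's inequality gives $z_j\lesssim z_0$, uniformly in $s$. Intermediate times are covered by (5.1). This proves (5.3).

It also follows that $\sum_{i\ge1}s_i^{\alpha/2}\|e_i\|_{s_i}\lesssim s^{-1/10}z_0$. Put $\mathcal L(f)=\sum_{i\geq0}\ell(e_i)$. Then

$$
|\mathcal L(f)-\ell(J^*f)|\lesssim s^{\alpha/2-1/10}\|f\|_s . \tag{5.6}
$$

For large $u$, choose $j$ with $2s_j\le s+u<8s_j$. Applying Proposition 5 to $f_j$, we get
$$
T^uf=J\sum_{i\le j}P_m^{u+s-s_i}e_i+o(u^{-\alpha/2}).
$$
For fixed $i$, the $i$-th summand is $\ell(e_i)\Phi_u+o(u^{-\alpha/2})$, by Lemma 6. Its norm is at most $Cu^{-\alpha/2}s_i^{\alpha/2}\|e_i\|_{s_i}$, and these bounds are summable. This proves (5.4).

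By Proposition 5, $\|(1-J^*J)\Phi_u\|\lesssim u^{-1/4-\alpha/2}$, so $\|J\Phi_u\|\sim\|\Phi_u\|$. Hence (5.4) characterises $\mathcal L(f)$ independently of $s$. It also shows that $\mathcal L(Tf)=\mathcal L(f)$. Splitting $t$ into two halves, we obtain

$$
T^t(x,x')=\big(c\,\mathcal L(\delta_x)\mathcal L(\delta_{x'})+o(1)\big)t^{-\alpha}. \tag{5.7}
$$

It remains to show that the constant does not vanish. Take $f=J\Phi_s$, for which $\|f\|_{4s}\lesssim s^{-\alpha/2}$. By (5.1), $\|(1-J^*J)\Phi_s\|_{4s}\lesssim s^{-1/8-\alpha/2}$. So $\ell(J^*f)=1+O(s^{-1/8})$. Applying (5.6) at scale $4s$ shows that $\mathcal L(f)\ne0$ for large $s$.

Since $\mathcal L$ is continuous for $\|\cdot\|_{4s}$, the function $x\mapsto\mathcal L(\delta_x)$ is not identically zero. By (5.7) it does not change sign. It is $T$-invariant, so by irreducibility it vanishes nowhere. Thus $h(x)=\sqrt c\,|\mathcal L(\delta_x)|$ has the required properties. ∎

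## 6. Stability of the upper gaps

The following proposition completes the proof of Theorem 1.

**Proposition 8.** *A non-degenerate system satisfies* (S).

*Proof.* We use induction on $n$, with $k$ and $\lambda$ fixed. For $n=k+1$ there is nothing to prove. Let $n\ge k+2$. We first find a finite set $K$ such that

$$
\|1_\Lambda f\|^2\lesssim Q(f)+\|1_Kf\|^2 . \tag{6.1}
$$

Suppose that $f$ is supported in $\{d_l>R\}$ for some $l$. Then $T$ acts on $f$ as $(T_{l-1}/\lambda)\otimes B_{n-l+1}$, and we claim that

$$
\|1_\Lambda f\|^2\lesssim Q(f). \tag{6.2}
$$

For $l\le k$ this follows from $\lambda_{l-1}<\lambda$. For $l>k$ use Lemma 2(a). The gaps $i$ with $k+2\le i<l$ are controlled by the induction hypothesis, and those with $i>l$ by (B).

Now let $f$ be arbitrary. Put $N(f)=Q(f)+\|1_\Lambda f\|^2$ and $d=d_{k+2}$. By (4.1) and Lemma 2(a), $N(f)$ controls the squared norm of the gradient of $f$ in the variable $x_{k+2}$. As $f$ vanishes for $d<0$, Hardy's inequality gives

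$$
\|f/(1+d)\|^2\lesssim N(f). \tag{6.3}
$$

For small $\varepsilon>0$, let $\chi_1$ and $\chi_2$ be the sine and cosine of
$$\frac\pi2\min\Big\{1,\ \varepsilon\log_+\frac{1+d}{1+R}\Big\}.$$
By (6.3), the error in Lemma 2(d) is $O(\varepsilon^2N(f))$. The function $\chi_1f$ satisfies (6.2). The function $\chi_2f$ is supported in $\{d\le L\}$ for some $L=L(\varepsilon)$, so $\|\chi_2f\|^2\lesssim L^2N(f)$.

Split $\chi_2f$ further, using the normalisation of the functions $1-\vartheta(x_n/M)$ and $\vartheta(2nd_l/M)$, $1\le l\le n$. The error is $O(L^2M^{-2}N(f))$. The first piece is supported in a finite set $K$. For large $M$, all other pieces satisfy (6.2). Adding up, we get
$$
\|1_\Lambda f\|^2\lesssim Q(f)+\|1_Kf\|^2+(\varepsilon^2+L^2M^{-2})N(f),
$$
with a constant independent of $\varepsilon$ and $M$. Taking $\varepsilon$ small and then $M$ large gives (6.1).

Choose $x^0\in X_n$ with all gaps at most $R$. Let $\tilde T$ be obtained from $T$ by subtracting $\gamma=T(x^0,x^0)/2$ from the entry at $(x^0,x^0)$. Together with the other kernels, $\lambda\tilde T$ is again a system. It has the same $\lambda$ and $k$, because $\lambda_{n-1}=\lambda$. Its form is $\tilde Q(f)=Q(f)+\gamma f(x^0)^2$. By (6.1) and Lemma 2(c), it satisfies (S).

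Proposition 7 now gives $\|\tilde T^u\delta_{x^0}\|\lesssim(1+u)^{-\alpha/2}$, and $\alpha\ge3$ because $m\ge2$. Therefore $\varphi=\sum_{u\geq0}\tilde T^u\delta_{x^0}$ lies in $\ell^2$. It satisfies
$$
(1-\tilde T)\varphi=\delta_{x^0},\qquad(1-T)\varphi=\big(1-\gamma\varphi(x^0)\big)\delta_{x^0}.
$$
As $Q(\varphi)\ge0$, we have $\gamma\varphi(x^0)\le1$. Equality would make $\lambda$ an eigenvalue of $T_n$, which is excluded.

Finally, the Cauchy–Schwarz inequality for $\tilde Q$ gives $f(x^0)^2\le\varphi(x^0)\tilde Q(f)$. Hence $Q\ge(1-\gamma\varphi(x^0))\tilde Q$, and (S) passes from $\tilde T$ to $T$. ∎

## 7. The scaling limit

Fix $x,x'\in X_n$. Let $(X(s))_{0\le s\le t}$ be a random watermelon from $x$ to $x'$, with probability proportional to $\prod_sT_n(X(s),X(s+1))$. We interpolate it linearly.

Let $\gamma_\tau$ be the centred Gaussian density of variance $\tau$. Let $\Xi$ be the continuous process on $[0,1]$ with values in $\{0\le\xi_1\le\dots\le\xi_m\}$ whose joint density at times $0<\tau_1<\dots<\tau_l<1$ is proportional to

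$$
\Delta(\xi^1)e^{-\frac{|\xi^1|^2}{2\tau_1}}\;\Delta(\xi^l)e^{-\frac{|\xi^l|^2}{2(1-\tau_l)}}\prod_{r<l}\det\Big(\gamma_{\tau_{r+1}-\tau_r}(\xi^r_i-\xi_j^{r+1})+(-1)^\nu\gamma_{\tau_{r+1}-\tau_r}(\xi^r_i+\xi_j^{r+1})\Big). \tag{7.1}
$$

These are $m$ non-colliding Brownian excursions if $\nu=1$, and $m$ non-colliding reflected Brownian bridges if $\nu=0$ (cf. [16]).

**Theorem 9.** *Under the assumptions of Theorem 1, with $m\ge1$, the process $X(\tau t)/(\sigma\sqrt t)$ converges in law in $C([0,1],\mathbb R^n)$ to $(0,\dots,0,\Xi(\tau))$.*

*Proof.* Let $F_1,\dots,F_l$ be bounded continuous functions of the rescaled configuration, and let $t_r=\lfloor\tau_rt\rfloor$. By Propositions 5 and 7, the expectation of $\prod_rF_r(X(t_r))$ is
$$
C\,t^{\alpha}\big\langle\Phi_{t_1},(J^*F_1J)P_m^{t_2-t_1}(J^*F_2J)\cdots(J^*F_lJ)\Phi_{t-t_l}\big\rangle+o(1).
$$
Each $J^*F_rJ$ is multiplication by a bounded function. After rescaling, this function converges to $F_r(0,\xi)$ inside the chamber.

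By the Fourier limit in Lemma 6, the rescaled $\Phi_{\lfloor\tau t\rfloor}$ converges in $L^2$ to a multiple of $\Delta(\xi)e^{-|\xi|^2/(2\tau)}$. The rescaled powers of $P_m$ converge strongly to the heat semigroup. On functions with the symmetry of $\mathcal F$, that semigroup has the determinant in (7.1) as its kernel. So the finite-dimensional distributions converge.

For tightness, let $v\ge t/3$. Splitting $v$ into halves and using (5.3), we find that, for any scale $s'$,

$$
|\langle T^vf,\delta_{x'}\rangle|\big/T^t(x,x')\lesssim(s')^{\alpha/2}\|f\|_{s'} . \tag{7.2}
$$

Let $1\le u\le s+1$ and $s+u\le2t/3$. Put $K_u(z,z')=T^u(z,z')|z-z'|^4$. We have
$$|z-z'|^4\lesssim u^2\sum_{i,\pm}e^{\pm(z_i-z'_i)/\sqrt u},$$
so Lemma 2(b) gives $\|K_uf\|_{s+1}\lesssim u^2\|f\|_{s+1}$. Take $f=T^s\delta_x$, for which $\|f\|_{s+1}\lesssim(s+1)^{-\alpha/2}$. Applying (7.2) to $K_uf$ gives
$$
\mathbb E|X(s+u)-X(s)|^4\lesssim u^2 .
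$$
The restriction $u\le s+1$ is removed by cutting the interval into pieces of doubling length and using Minkowski's inequality. The restriction $s+u\le2t/3$ is removed by time reversal. Kolmogorov's criterion completes the proof. ∎

## 8. The number of contacts and the crossover function

Let the system be critical. Let $V\not\equiv0$ be a bounded non-negative function on $X_{k+1}$, supported in $\Lambda_{k+1}$. For $k=0$, the main example is $V=1_{x_1=0}$. Put
$$
N_t=\sum_{s=0}^tV\big(X_1(s),\dots,X_{k+1}(s)\big),\qquad b=\sum_{z\in X_{k+1}}V(z)\eta(z)^2 ,
$$
with $\eta$ as in Lemma 4. Let $\chi_{2m}$ denote a chi variable with $2m$ degrees of freedom, and set
$$
\Psi_m(r)=\mathbb Ee^{r\chi_{2m}}=\frac1{2^{m-1}(m-1)!}\int_0^\infty z^{2m-1}e^{-z^2/2+rz}\,dz .
$$

**Theorem 10.** *For a critical system satisfying the assumptions of Theorem 1, $\sigma N_t/(2b\sqrt t)$ converges in law to $\chi_{2m}$. Moreover, $\mathbb Ee^{rN_t/\sqrt t}\to\Psi_m(2br/\sigma)$ for every real $r$.*

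*Remark.* The last expectation is the factor by which the partition function changes when the contact potential is moved by $rV/\sqrt t$. So the crossover exponent is $1/2$, and $\Psi_m$ is the crossover scaling function. For steps $\pm1$ without mutual attraction, the scaling function was computed in [19].

*Proof.* *Step 1: exponential moments.* By (3.2) and (4.2), $\langle f,Vf\rangle\lesssim\|f\|Q(f)^{1/2}$. For $\rho\geq0$ and $s'\geq1$ it follows that
$$
\langle f,e^{-\rho V/\sqrt{s'}}f\rangle\ge\|f\|^2-C\rho\,(s')^{-1/2}\|f\|Q(f)^{1/2}\ge\langle f,Tf\rangle-C_\rho\|f\|^2/s' .
$$
Hence $e^{\rho V/(2\sqrt{s'})}\,T\,e^{\rho V/(2\sqrt{s'})}$ has norm at most $1+C_\rho/s'$. So $M_\rho=(Te^{\rho V/\sqrt{s'}})^u$ is bounded uniformly for $u\le s'$.

For $f\ge0$ we have $(M_\rho f)^2\le(M_{2\rho}f)(T^uf)$ pointwise. With (5.1), this gives $\|M_\rho f\|_{4s'}\le C_\rho\|f\|_{s'}$. Take $s'=s+1$ and $f=T^s\delta_x$. Then (7.2) shows that
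$$
\mathbb E\exp\Big(\frac{\rho}{\sqrt{s+1}}\sum_{s\le i<s+u}V(X(i))\Big)\le C_\rho\qquad(u\le s+1,\ s+u\le2t/3).
$$
Now apply Hölder's inequality over dyadic blocks, and use time reversal. We conclude that all exponential moments of $N_t/\sqrt t$ are bounded in $t$. We also conclude that the times outside $[\delta t,(1-\delta)t]$ contribute $O(\sqrt\delta)$ to its mean.

*Step 2: smoothing the contacts.* Let $L=\lceil\varepsilon\sigma\sqrt t\,\rceil$, $U=L^{-1}1_{y_1<L}$ and $W=V-bU$. First consider $k+1$ walkers. Then $\langle\eta,W\eta\rangle=O(1/L)$, and (3.2) and (3.4) give
$$
|\langle f,Wf\rangle|\lesssim\frac{\beta^2}L+|\beta|\sqrt{LQ(f)}+LQ(f),\qquad
\langle f,Uf\rangle\lesssim\min\Big\{\frac{\|f\|^2}L,\ \beta^2+LQ(f)\Big\}.
$$
Insert the bound on $\beta$, sum over $y_2,\dots,y_m$, and use (4.1) and (S). For $n$ walkers, $\varepsilon<1$ and large $t$ we obtain

$$
|\langle f,Wf\rangle|\lesssim\sqrt{\varepsilon/t}\,\big(\|f\|^2+tQ(f)\big),\qquad\langle f,|W|f\rangle\lesssim\|f\|Q(f)^{1/2}. \tag{8.1}
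$$

Let $\varphi=T^s\delta_x$ with $\delta t\le s\le t$. Then $\|\varphi\|^2+tQ(\varphi)\le C_\delta t^{-\alpha}$. By polarisation and Lemma 2(a), the two bounds in (8.1) give, for $v\leq t$,
$$
\|T^vW\varphi\|\le C_\delta\,t^{-\alpha/2}\min\big\{\varepsilon^{1/2}(1+v)^{-1/2},\ t^{-1/4}(1+v)^{-1/4}\big\}.
$$
The same holds with $x'$ in place of $x$. Take the geometric mean of the two bounds. For $s$ and $s+u$ in $[\delta t,(1-\delta)t]$, splitting $u$ into halves, we get
$$
\big|\mathbb E\,W(X(s))W(X(s+u))\big|\le C_\delta\,\varepsilon^{1/2}t^{-1/4}(1+u)^{-3/4}.
$$
So the second moment of $t^{-1/2}\sum_{\delta t\le s\le(1-\delta)t}W(X(s))$ is at most $C_\delta\varepsilon^{1/2}$.

*Step 3: identification of the limit.* By Theorem 9, $\sigma t^{-1/2}\sum_{\delta t\le s\le(1-\delta)t}U(X(s))$ converges in law to
$$\varepsilon^{-1}\int_\delta^{1-\delta}1_{\Xi_1(\tau)<\varepsilon}\,d\tau .$$
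This law depends only on $m$, $\varepsilon$ and $\delta$. Let first $\varepsilon\to0$ and then $\delta\to0$. Steps 1 and 2 show that, for any two critical systems with the same $m$, the Lévy distance between the laws of $\sigma N_t/(b\sqrt t)$ tends to zero. It therefore suffices to compute one example.

Take $m$ vicious walkers with steps $\pm1$ and $\kappa=2$, two steps at a time, with heights halved. By the proof of Corollary 11 below, this is a non-degenerate critical system with $k=0$. For $V=1_{x_1=0}$ it has $\sigma^2=b=1/2$.

By [18, Theorem 4], the number of watermelons of length $2t$ from $(0,2,\dots,2m-2)$ to itself with exactly $N$ contacts is
$$\binom{2t-N}{t-1}\binom{N+2m-3}{N-2}$$
times a factor independent of $N$. After multiplication by $2^N$, Stirling's formula shows that this is asymptotically proportional to $N^{2m-1}e^{-N^2/(4t)}$ for $N$ of order $\sqrt t$. It also gives a Gaussian bound for the tails. Hence $N_t/\sqrt{2t}\to\chi_{2m}$, as claimed. The exponential moments converge by Step 1. ∎

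## 9. Vicious, osculating and friendly walkers

To verify the hypotheses we use the following identity. For $\varphi>0$ and finitely supported $f$,

$$
\langle f,(\mu-T_j)f\rangle=\sum_x\Big(\mu-\frac{T_j\varphi(x)}{\varphi(x)}\Big)f(x)^2+\frac12\sum_{x,x'}T_j(x,x')\varphi(x)\varphi(x')\Big(\frac{f(x)}{\varphi(x)}-\frac{f(x')}{\varphi(x')}\Big)^2 . \tag{9.1}
$$

It has three consequences, of which the first two also hold for $B_j$.

* If $T_j\varphi\le\mu\varphi$, then $\lambda_j\le\mu$.
* Suppose in addition that $\lambda_j=\mu$ and that the inequality is uniformly strict on a set $\Gamma$. If all of $\Lambda_i$ is within boundedly many steps of $\Gamma$, then gap $i$ is stable, by Lemma 2(c).
* If $T_{k+1}\varphi=\lambda\varphi$ and $\sum_a\varphi(a,y)^2$ is bounded, then the system is critical. Indeed, for $f=(1-\vartheta(y/L))\varphi$ the form is $O(1/L)$.

Note also that $\lambda_j$ is not an eigenvalue of $T_j$ if gap $j$ is stable for $T_j$. An eigenvector could be taken positive, and would violate stability.

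Our first application is the model of [18, 19] with general steps. Let $p$ be symmetric with finite support, and let $p(0),p(1)>0$. Take (2.1) with $w(x)=\kappa$ if $x_1=0$, and $w(x)=1$ otherwise. Let $1/\kappa_c$ be the probability that a walk with steps $p$, started at $0$, is at $0$ at the first positive time at which it is non-positive.

**Corollary 11.** *For every $n$, Theorems 1 and 9 apply to this model. The exponent $\alpha$ equals*
$$
\frac{n(2n+1)}2\ \ (\kappa<\kappa_c),\qquad\frac{n(2n-1)}2\ \ (\kappa=\kappa_c),\qquad\frac{(n-1)(2n-1)}2\ \ (\kappa>\kappa_c).
$$
*Furthermore, for every real $r$,*
$$
\lim_{t\to\infty}\frac{Z_t(\kappa_ce^{r/\sqrt t})}{Z_t(\kappa_c)}=\Psi_n\Big(\frac{\sigma r}{\kappa_c-1}\Big).
$$

*Proof.* Entrywise, $T_j\le T_1\otimes P^{\otimes(j-1)}$. Hence $\lambda_j=\lambda_1$. By Lemma 2(a), for $i\ge2$,
$$
\langle f,(\lambda_1-T_j)f\rangle\gtrsim\big\|\nabla_{x_i}|f|\big\|^2\gtrsim\|1_{\Lambda_i}f\|^2 ,
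$$
where the last step uses that $f$ vanishes for $d_i\le0$. So the system is non-degenerate. The same argument with $B_j\le P^{\otimes j}$ proves (B).

Let $u(x)$ be the probability that a walk started at $x\geq0$ first enters $(-\infty,0]$ at $0$, so that $u(0)=1$. For $\kappa=\kappa_c$, the bounded positive function $\varphi=u/\sqrt w$ solves $T_1\varphi=\varphi$. The system is then critical, with $k=0$. For $\kappa<\kappa_c$, the function $u/\sqrt w$ is a supersolution which is strict at $0$, so gap $1$ is stable. For $\kappa>\kappa_c$, cutting off $u/\sqrt w$ in (9.1) shows that $\lambda_1>1$, so $k=1$. All this applies equally to steps $\pm1$ taken two at a time, where $u=1$ and $\kappa_c=2$.

Let $H$ be the strict ladder height of the walk. The renewal theorem gives $u(\infty)=1/\mathbb EH$. The Wiener–Hopf factorisation gives $\sigma^2=2(1-1/\kappa_c)(\mathbb EH)^2$; see [14, Chs. XII, XVIII]. Hence
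$$b=\eta(0)^2=\frac{(\mathbb EH)^2}{\kappa_c}=\frac{\sigma^2}{2(\kappa_c-1)},$$
and Theorem 10 gives the last claim. ∎

Now consider non-crossing walkers with steps $\pm1$ and heights of equal parity, which never go below $0$. *Friendly* walkers may share sites and edges. *Osculating* walkers may share sites but not edges. In both models a configuration has weight
$$
w(x)=\kappa^{[x_1=0]}\,\omega^{\#\{i:\,x_i=x_{i+1}\}},\qquad\kappa,\omega>0 .
$$
Give an allowed move $x\to x'$ of $j$ walkers the weight $2^{-j}\sqrt{w(x)w(x')}$. Let $T_j$ be the square of this matrix on even heights, with heights halved. If

$$
2^{-j}w(x)\sum_{x':\,x\to x'}\varphi(x')\le\mu\,\varphi(x), \tag{9.2}
$$

then $\varphi/\sqrt w$ is a supersolution for $T_j$ with constant $\mu^2$. It is uniformly strict at the even configurations where (9.2) is.

In both models, a gap of bounded size can be closed in boundedly many steps, and the kernels are irreducible. For osculating walkers, first let all unpaired walkers move up for $n$ steps, which separates all pairs. Then spread the walkers apart and let the chosen one descend.

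**Corollary 12.** *Consider $n$ osculating walkers with $\omega<4$. Put*
$$\kappa_1=\kappa,\qquad\kappa_{i+1}=\omega(1-1/\kappa_i).$$
*Then the system satisfies* (B) *and is non-degenerate. The number $k$ of adsorbed walkers is the largest integer $k\le n$ with $\kappa_1,\dots,\kappa_k>2$. The system is critical exactly when $k<n$ and $\kappa_{k+1}=2$. The weighted number of watermelons of length $2t$ is asymptotically a constant multiple of*
$$
\Big(2^{n-k}\prod_{i=1}^k\frac{\kappa_i}{\sqrt{\kappa_i-1}}\Big)^{2t}t^{-\alpha}.
$$

*Proof.* Define $k$ as in the statement. Put $\bar\kappa_i=\kappa_i$ for $i\le k$, and $\bar\kappa_i=2$ for $i>k$. Let $z_i=(\bar\kappa_i-1)^{-1/2}$ and $\varphi(x)=\prod_iz_i^{x_i}$.

The left side of (9.2), divided by $\varphi(x)$, is a product over the occupied sites. The factors are as follows.

* A lone walker $i$ off the wall contributes $\mu_i=(z_i+z_i^{-1})/2=\bar\kappa_iz_i/2$.
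* A walker on the wall contributes $\kappa z_1/2$. This is at most $\mu_1$, with equality exactly when $\bar\kappa_1=\kappa$.
* A pair $(i,i+1)$ contributes $\omega z_{i+1}/(4z_i)$. This is at most $\mu_i\mu_{i+1}$ exactly when $\bar\kappa_{i+1}\ge\omega(1-1/\bar\kappa_i)$.

So (9.2) holds with $\mu=\prod_{i\leq j}\mu_i$. There is equality for contacts across the gaps $1,\dots,k$. Across gap $k+1$ there is equality exactly when $\kappa_{k+1}=2$. Across all higher gaps the inequality is strict, since $\omega<4$.

For $j\le k$ we thus have a positive eigenvector in $\ell^2$, and $\lambda_j=\prod_{i\le j}\mu_i^2$ increases strictly. For $j>k$ we get $\lambda_j=\lambda_k$. The assertions on criticality and non-degeneracy follow from (9.1). Taking $\varphi=1$ without the wall proves (B). ∎

*Remark.* For $\omega$ close to $4$, the walkers are adsorbed one after another as $\kappa$ grows, through $n$ transitions. Theorems 9 and 10 describe each of them. The function $\varphi$ is of the type known as a boundary string in the Bethe ansatz literature [22].

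**Corollary 13.** *Consider $n$ friendly walkers, and put $\bar\kappa=\max(\kappa,2)$. If $\omega<2\bar\kappa/(2\bar\kappa-1)$, then the system satisfies* (B), *is non-degenerate, and is critical exactly when $\kappa=2$. The weighted number of watermelons of even length $t$ is asymptotically a constant multiple of the corresponding expression in* (1.1).

*Proof.* Take $\varphi(x)=z^{x_1}$ with $z=(\bar\kappa-1)^{-1/2}$. Put $\mu=(z+z^{-1})/2=\bar\kappa z/2$ and $v=1+z^2$. The hypothesis reads $\omega<2v/(v+1)$.

A group of $l$ walkers at one site off the wall has $l+1$ possible moves. If the group contains the lowest walker, it contributes $\omega^{l-1}(l/z+z)2^{-l}$ to (9.2). For $l=1$ this equals $\mu$. For $l\ge2$ it is strictly less than $\mu$, by Bernoulli's inequality
$$1+\frac{l-1}v\le\Big(1+\frac1v\Big)^{l-1}.$$
The same computation with $z=1$ applies to the other groups, since $\omega<4/3$. They contribute at most $1$, strictly less if $l\geq2$. This also proves (B).

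A group on the wall contributes $\kappa\omega^{l-1}z2^{-l}\le\mu$, with equality only if $l=1$ and $\kappa\ge2$. We conclude as in Corollary 12. ∎

*Remark.* The case $n=2$ of the friendly model was solved in [24]. Corollary 13 covers, for every $n$, the region $\kappa\le2$, $\omega<4/3$, and part of the adsorbed phase. For $\omega<4/3$ and any $\kappa$, Theorem 1 applies at every non-degenerate point. The bounds $\omega<4/3$ and $\omega<4$ in (B) cannot be improved, since they are the zipping thresholds of two friendly and two osculating walkers [20, 24].
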